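\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\title{A Note on Linear Superposition of Classical Solutions of Chaplygin gas as d-Branes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study time dependent solutions of the bosonic $d$-brane in $(d+1,1)$ space-time, in its light-cone form as Chaplygin gas. Ogawa's construction turns two-dimensional minimal surfaces into solutions for $d=1,2,3$, and those for $d=2,3$ are steady. We show that for every $d\ge2$ the theory has sectors in which solutions superpose exactly. They give infinite-dimensional families of branes with non-degenerate Gauss map and no continuous symmetry. The construction needs only ordinary differential equations, and it includes elementary membranes. We also give closed formulas with two arbitrary functions in every dimension, closed membranes without rotation symmetry, and flows which are regular on all of space-time.
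\end{abstract}

\section{Introduction}
In light-cone gauge a relativistic $d$-brane of codimension one becomes an irrotational fluid, as Goldstone, Bordemann and Hoppe found \cite{BH}. In suitable units the density $\rho$ and velocity potential $\theta$ obey
\begin{equation}
\rho_t+\nabla\cdot(\rho\nabla\theta)=0,\qquad
\theta_t+\tfrac12|\nabla\theta|^2=\frac1{2\rho^2}. \label{gas}
\end{equation}
The brane is the graph of $\theta(t,x)$, a time-like minimal hypersurface for the metric $dx^2-2\,dt\,d\theta$. The Poincar\'e group explains the hidden symmetries of this Chaplygin gas \cite{BJ}, and the same hypersurface in Cartesian gauge solves the Born-Infeld model \cite{JP}.

Ogawa \cite{Ogawa} obtained solutions in $m-1$, $m$ and $m+1$ spatial dimensions from an $m$-dimensional minimal surface. Minimal surfaces have a general representation only for $m=2$. In that case the $d=1$ solutions come from Wick rotation, while the $d=2,3$ solutions are cylinders whose time dependence comes from symmetry transformations.

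To distinguish new solutions from these we use
\begin{equation}
K=\det\big(\mbox{Hessian of $\theta$ in the $d+1$ variables } t,x\big).
\end{equation}
Up to a non-zero factor this is the Gauss-Kronecker curvature of the brane. We call a solution \emph{non-degenerate} if $K\not\equiv0$. Such a solution is not steady in any frame, and it is not a cylinder or a cone.

The non-degenerate solutions that we know for $d\ge2$ either have finitely many parameters or come from a symmetry reduction. They include the affine flows of Ovsiannikov and Dyson \cite{affine}, and Hoppe's elliptic, algebraic and axially symmetric branes \cite{H95,H21,H22}. Gas flows whose velocity is linear in some fixed Cartesian coordinates were studied by Sidorov and by Golovin \cite{SG}. Waves running in a null direction and the Gauss parametrization \cite{DG} allow arbitrary functions, but they have $K=0$.

Our main result is that for every $d\ge2$ there are infinite-dimensional linear families of exact solutions whose general member is non-degenerate and has no continuous symmetry. To our knowledge no such family was known, even for membranes.

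In section 2 we derive the superposition principle. In section 3 we construct the families. In section 4 we give solutions in closed form. Section 5 compares the method with related ones, and section 6 is the conclusion. The absence of symmetry is proved in the appendix.

\section{Geometry and Superposition for Chaplygin gas}
Let $x(t,\sigma,\tau)$ be the position of the particle with labels $\sigma$ and $\tau=(\tau_1,\dots,\tau_{d-1})$. A dot means $\partial_t$ at fixed labels, and a prime means $\partial_\sigma$. Put $J=\det\partial x/\partial(\sigma,\tau)$ and consider
\begin{equation}
\ddot x=J\nabla J,\qquad
\dot x\cdot dx\ \mbox{ is a closed form at fixed }t. \label{lag}
\end{equation}
At fixed $t$, the first equation gives $\partial_t(\dot x\cdot dx)=\frac12d(|\dot x|^2+J^2)$. Hence the second condition need only be imposed at one time, and we can define $\theta$ by the quadrature
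\begin{equation}
d\theta=\dot x\cdot\Big(x'd\sigma+\sum_a x_{\tau_a}d\tau_a\Big)
+\tfrac12\big(|\dot x|^2+J^2\big)dt. \label{theta}
\end{equation}
Where $J\ne0$ we may use $(t,x)$ as local coordinates. Then $\nabla\theta=\dot x$ and $\theta_t=\frac12(J^2-|\dot x|^2)$. Since $\dot J=J\,\nabla\cdot\dot x$, both equations (\ref{gas}) hold with $\rho=1/|J|$.

The quantity $K$ is the Jacobian of $(\theta_t,\nabla\theta)$, and in it we may replace $\theta_t$ by $J^2/2$. With $A=\nabla\nabla\theta$ this gives
\begin{equation}
K=\frac{\partial(J,\dot x)}{\partial(t,\sigma,\tau)}
=J^2\det\begin{pmatrix}\mathrm{tr}A&(\nabla J)^T\\ \nabla J&A\end{pmatrix}. \label{K}
\end{equation}

Now suppose that the gas is made of a moving family of hyperplanes:
\begin{equation}
x=X(t,\sigma)+\sum_{a=1}^{d-1}\tau_aY_a(t,\sigma). \label{ansatz}
\end{equation}
Define a vector $N$ and linear maps $C_a$ by
\[
N\cdot z=\det(z,Y_1,\dots,Y_{d-1}),\qquad
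C_a(w)\cdot z=\det(w,Y_1,\dots,z,\dots,Y_{d-1}),
\]
where in the second formula $z$ replaces $Y_a$. Neither depends on $X$. Cramer's rule gives
\[
J=N\cdot x',\qquad J\nabla\sigma=N,\qquad J\nabla\tau_a=C_a(x').
\]
The essential point is that $\partial J/\partial\tau_a=N\cdot Y_a'$ contains neither $X$ nor $\tau$. Therefore $J\nabla J=L_Yx$, where
\begin{equation}
L_YZ=(N\cdot Z')'\,N+\sum_a(N\cdot Y_a')\,C_a(Z')
\end{equation}
is a linear operator with coefficients independent of $\tau$. This expression also makes sense where $J=0$. Comparing powers of $\tau$, we find that (\ref{lag}) is equivalent to
\begin{align}
&\ddot Y_b=L_YY_b, && Y_a\cdot\dot Y_b'=\dot Y_a\cdot Y_b', &&
Y_a\cdot\dot Y_b=\dot Y_a\cdot Y_b, \label{Y}\\
&\ddot X=L_YX, && Y_a\cdot\dot X'=\dot Y_a\cdot X'. \label{X}
\end{align}
The system (\ref{Y}) does not contain $X$, and (\ref{X}) is linear and homogeneous. So we have the superposition principle:

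\medskip
\emph{For each solution $Y$ of (\ref{Y}), the solutions $X$ of (\ref{X}) form a vector space. Every element, of any amplitude, gives an exact solution of (\ref{gas}) wherever $J\neq0$.}
\medskip

By (\ref{theta}), $\theta$ is at most quadratic in $\tau$. The brane is thus swept out by a two-parameter family of paraboloids.

\section{Solutions without symmetry}
We take the initial data from the static equation $\nabla\cdot(\nabla\sigma/|\nabla\sigma|)=0$ of \cite{Ogawa}.

Let $\Omega$ be a real antisymmetric $d\times d$ matrix with simple eigenvalues, and let $\omega_*$ be their largest modulus. Let $n_0$ be a real unit vector with a non-zero component in each eigenspace, and put $n(\sigma)=e^{\sigma\Omega}n_0$. The vectors $n(\sigma)$ span $\mathbb R^d$, and $\omega_0=|n'|$ is a constant with $0<\omega_0\le\omega_*$. Let
\[
h(\sigma)=\sum_kh_ke^{ik\sigma}
\]
be any real finite sum with real frequencies $k$. The equation $n(\sigma)\cdot x=h(\sigma)$ locally defines a function $\sigma(x)$. Its level sets are hyperplanes $\Pi_\sigma$, so it solves the static equation. For a constant $\kappa\ne0$ we solve (\ref{gas}) with
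\begin{equation}
\rho=|\nabla\sigma|,\qquad\theta=\tfrac12\kappa|x|^2\qquad\mbox{at }t=0. \label{data}
\end{equation}

Put $Y_a=e^{\sigma\Omega}y_a(t)$, and let $\hat N,\hat C_a$ be built from the $y_a$ as $N,C_a$ are from the $Y_a$. Rotation covariance gives $L_Y(e^{ik\sigma}e^{\sigma\Omega}z)=e^{ik\sigma}e^{\sigma\Omega}\ell_kz$, where
\[
\ell_kz=ik\big(\hat N\cdot(\Omega+ik)z\big)\hat N
+\sum_a(\hat N\cdot\Omega y_a)\,\hat C_a\big((\Omega+ik)z\big).
\]
The equations of motion become
\begin{equation}
\ddot y_a=\ell_0y_a,\qquad \ddot z_k=\ell_kz_k,\qquad
X=e^{\sigma\Omega}\sum_kh_ke^{ik\sigma}z_k(t). \label{ode}
\end{equation}
The first is a polynomial system of ordinary differential equations, independent of $h$. The second is linear, so $z_k$ exists as long as the $y_a$ do.

At $t=0$ let $(n_0,y_1,\dots,y_{d-1})$ be a positive orthonormal basis, and take $z_k=n_0$, $\dot y_a=\kappa y_a$, $\dot z_k=\kappa z_k$. Then $X$ is real. Initially $\dot x=\kappa x$, so the constraints hold at all times. At $t=0$ we also have $N=n$ and $n\cdot x=h$, whence
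\begin{equation}
J=h'-n'\cdot x,\qquad \nabla\sigma=\frac nJ,\qquad
J\nabla J=-Jn'+(h''-n''\cdot x)\,n. \label{J0}
\end{equation}
So (\ref{data}) is satisfied.

Next we compute $K$. At $t=0$ we have $A=\kappa I$, and (\ref{K}) and (\ref{J0}) give
\[
K=\kappa^{d-1}\big[(d\kappa^2-\omega_0^2)J^2-(h''-n''\cdot x)^2\big].
\]
At the point $x_*=hn+h'n'/\omega_0^2$ of $\Pi_\sigma$,
\begin{equation}
J=0,\qquad h''-n''\cdot x_*=h''+\omega_0^2h. \label{star}
\end{equation}
Assume that $h$ contains a frequency $k_0>\omega_*$. Then $h''+\omega_0^2h\not\equiv0$. By (\ref{K}), $K$ is analytic in $(t,\sigma,\tau)$, including where $J=0$. It is therefore non-zero on a dense open set. The appendix shows that the same assumption excludes all symmetries. We arrive at the main result:

\medskip
\emph{For every $d\ge2$, equations (\ref{ode}) solve the initial value problem (\ref{data}), and $X$ depends linearly on $h$. If $h$ contains a frequency above $\omega_*$, then $K\neq0$ on a dense open set. Moreover no open piece of the brane is tangent to a non-zero generator of the Poincar\'e group extended by dilatations.}

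\section{Time dependent solutions in closed form}

\subsection{Solutions from convex curves}
Let $e=(\cos\sigma,\sin\sigma)$, and write the remaining labels as $(\tau,\eta)\in\mathbb R\times\mathbb R^{d-2}$. For $t>0$ take
\begin{equation}
x=\big((P+M\tau)e+P'e',\ t\eta\big),\qquad P=P(t,\sigma),\quad M=M(t). \label{curve}
\end{equation}
The plane curves $\tau=$ const.\ have support function $P+M\tau$ and radius of curvature $R=P+P''+M\tau$. Since $x'=Re'$ and $x_\tau=Me$, we have
\[
J=\pm cR,\qquad J\nabla J=c^2(Re+R'e'),\qquad c=t^{d-2}M.
\]
Hence the equation of motion holds if $\ddot M=c^2M$ and $\ddot P=c^2(P+P'')$. The form in (\ref{theta}) is then closed, with
\begin{align}
\theta&=\tfrac12M\dot M\tau^2+M\dot P\tau+\tfrac12t|\eta|^2+\theta_0, \label{th}\\
d\theta_0&=\dot P'(P+P'')\,d\sigma
+\tfrac12\big(\dot P^2+\dot P'^2+c^2(P+P'')^2\big)dt. \nonumber
\end{align}
Choose $M=c_0t^{1-d}$ with $c_0^2=d(d-1)$. The whole problem reduces to
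\begin{equation}
t^2\ddot P=d(d-1)\,(P''+P). \label{P}
\end{equation}
With $P=\sqrt t\,Q$ and $s=c_0\log t$, this is the telegraph equation $Q_{ss}-Q''=\mu^2Q$, where $\mu^2=1+1/(4c_0^2)$. Its classical general solution is
\[
Q=\partial_s{\cal G}f+{\cal G}g,\qquad
{\cal G}g=\frac12\int_{-s}^sI_0\big(\mu\sqrt{s^2-r^2}\big)\,g(\sigma+r)\,dr,
\]
with two arbitrary functions $f,g$.

The matrix $A$ has eigenvalues $\dot M/M$ along $e$, $\dot R/R$ along $e'$, and $1/t$ in the other directions. From (\ref{K}),
\[
K=(1-d)\,c^2t^{1-d}\Big[\dot R\Big(\dot R+\frac{d-1}tR\Big)-c^2R'^2\Big].
\]
This is affine in $\tau$. Its slope vanishes identically only if $t^{d-1}(P+P'')$ is independent of time. In all other cases the solution is non-degenerate.

Elementary solutions of (\ref{P}) are the finite sums over integers $k\ge2$
\[
P=t^d+\sqrt t\sum_{k,\pm}a_k^\pm\cos(k\sigma\pm\nu_k\log t+\delta_k^\pm),
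\qquad\nu_k^2=d(d-1)(k^2-1)-\tfrac14.
\]
For these and $\tau>0$ we have $R\ge\sqrt t\,(2\sqrt{c_0\tau}-C)$ with a constant $C$. So for large $\tau_0$ the curve $\tau=\tau_0$ stays closed and strictly convex, and the flow outside it is regular for all $t>0$. It may carry a constant circulation.

As an example for $d=2$, take $P=a(t)\cos2\sigma$ with
\[
a=e^{u/2}\Big(\cos\nu u-\frac3{2\nu}\sin\nu u\Big),\qquad
u=\log\frac t{\sqrt2},\quad\nu=\frac{\sqrt{23}}2.
\]
Then
\begin{align}
x&=\big(a\cos2\sigma+\sqrt2\,\tau/t\big)\,e-2a\sin2\sigma\;e', \label{ex}\\
\theta&=-\frac{\tau^2}{t^3}+\frac{\sqrt2\,\dot a\tau}t\cos2\sigma
-\frac34a\dot a\cos4\sigma
+\int\Big(\frac54\dot a^2+\frac{9a^2}{2t^2}\Big)dt. \nonumber
\end{align}
At $t=\sqrt2$ these are the data (\ref{data}), with $\kappa=-1/\sqrt2$, $n=-e'$ and $h=2\sin2\sigma$. Here $\omega_*=1$. So (\ref{ex}) is an elementary non-degenerate membrane with no continuous symmetry.

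\subsection{Lifted strings and closed membranes}
If $Y$ does not depend on $\sigma$, the hyperplanes are parallel and (\ref{ansatz}) is a symmetry reduction of the kind in \cite{SG}. We use it here and in the next subsection to get global solutions.

For $x=(q(t,\sigma),t\tau)$ we have $J=t^{d-1}q'$, and (\ref{lag}) becomes
\begin{equation}
\ddot q=t^{2d-2}q''. \label{tri}
\end{equation}
Let $\xi=t^d/d$, and let $\langle f\rangle_\nu$ be the mean of $f(\sigma+\xi r)$ over $-1<r<1$ with weight $(1-r^2)^{\nu-1/2}$. By Poisson's formula this mean solves $w_{\xi\xi}+(2\nu+1)w_\xi/\xi=w''$. Hence
\begin{equation}
q=\langle f\rangle_{-1/(2d)}+t\,\langle g\rangle_{1/(2d)} \label{lift}
\end{equation}
solves (\ref{tri}) with $q=f$ and $\dot q=g$ at $t=0$. For $d=1$, (\ref{tri}) is the string equation. Thus every string solution, including the Wick rotated minimal surfaces of \cite{Ogawa}, lifts locally through its Cauchy data to every dimension. Polynomial $f,g$ give algebraic branes.

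Now put $f=0$ and $q=tw$, where $g=\sigma+\phi(\sigma)$ with $\phi$ smooth, compactly supported and $\phi'>-1$. Then $w(t,\cdot)$ is a diffeomorphism of $\mathbb R$. By (\ref{K}), $K\sim d\,t^{d-1}g'^2$ as $t\to0$, so the solution is non-degenerate. Equation (\ref{theta}) gives
\[
d\Big(\theta-\frac{|x|^2}{2t}\Big)
=t^2\dot ww'\,d\sigma+\tfrac12t^{2d}(w'^2+w_\xi^2)\,dt.
\]
So the brane is
\begin{equation}
2t\theta-|x|^2=t^{2d+2}\,G(t,x_1/t), \label{drop}
\end{equation}
where
\[
G\big(t,w(t,\sigma)\big)=\int_0^1u^{2d}\,(w'^2+w_\xi^2)(ut,\sigma)\,du.
\]
The function $G$ is smooth and positive on $\mathbb R^2$. For bounded $t$ it equals $1/(2d+1)$ when its second argument is large in modulus. Each derivative of the right side of (\ref{drop}) therefore costs at most one power of $t$, and that side is of class $C^{2d+1}$ across $t=0$.

At Minkowski time $t+\theta=T>0$ the brane is the set
\[
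|x|^2+t^{2d+2}G=2t(T-t),
\]
which is compact and has $0\le t\le T$. It is regular where $t>0$, because the brane is time-like there. It is also regular at the remaining point $t=0$, $x=0$, where the right side has $t$-derivative $2T$. So $T$ is a proper submersion and all these sets are diffeomorphic. After rescaling by $1/T$ they converge in $C^1$ to a sphere as $T\to0$. Hence each is an embedded sphere. The world volume is time-like except on the light-like ray $t=0$, $x=0$.

For $\phi=0$ this is Hoppe's axially symmetric drop \cite{H21}. Let $d=2$, and suppose that (\ref{drop}) has a rotation symmetry in some Lorentz frame. The rotations fix the light-like ray pointwise. So they preserve $t$ and $2t\theta-|x|^2$, and they rotate each $x$-plane $t=$ const.\ about a point. A function of $x_1$ alone with this invariance is constant. Since $G(0,g(\sigma))=g'(\sigma)^2/5$, this forces $\phi=0$.

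The same arguments apply to $g=\sinh\sigma$. Here $w=F(t)\sinh\sigma$, with $F=\Gamma(1+\nu)(2/\xi)^\nu I_\nu(\xi)$ and $\nu=1/(2d)$. The flow is affine, and (\ref{drop}) becomes the real analytic equation
\begin{equation}
2t\theta-|x|^2=t\,\frac{\dot F}F\,x_1^2+t\int_0^ts^{2d}F(s)^2ds. \label{an}
\end{equation}

Hoppe remarked in \cite{H21} that no exact time-like motion of a smooth closed surface without rotation invariance had been described. Equation (\ref{drop}) gives closed $C^5$ membranes without rotation invariance which depend on an arbitrary function, and (\ref{an}) gives an analytic one. As in his drop, one point moves at the speed of light. The problem for everywhere time-like closed membranes is not settled here.

\subsection{Solutions regular on all of space-time}
Let $B$ be the $d\times d$ matrix with entries $-1$ next to the diagonal and $0$ elsewhere, and let $e_1,\dots,e_d$ be the standard basis. Take $Y_a=(t+B)e_a$. Define polynomials by $N_0=0$, $N_1=1$, $N_{j+1}=tN_j-N_{j-1}$, and put $\Delta=N_{d+1}$.

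The vector $N=(N_1,\dots,N_d)$ satisfies $(t+B)N=\Delta e_d$. It is orthogonal to the $Y_a$, and $\det(e_1,Y_1,\dots,Y_{d-1})=\pm1$, so up to sign it is the vector $N$ of section 2. Differentiating $(t+B)N=\Delta e_d$ and multiplying by $N$ gives
\[
m\equiv|N|^2=\dot\Delta N_d-\Delta\dot N_d\ge1.
\]
Write
\[
x=(t+B)v+w(t,\sigma)e_d,\qquad v=V(t,\sigma)+\sum_a\tau_ae_a,
\]
and put $p=V_d$ and $U=N\cdot x=\Delta p+N_dw$. Then $J=\pm U'$, $J\nabla J=U''N$, and $v\cdot dx$ is closed at fixed $t$. If $\dot V=U''N$ and $\dot w=-\Delta U''$, then $\dot x=v$ and (\ref{lag}) holds.

These equations give $\dot U=\dot\Delta p+\dot N_dw$. Since $m\ne0$, we can exchange $(p,w)$ for $(U,\dot U)$. The system for $(p,w)$ is then equivalent to
\begin{equation}
\partial_t(\dot U/m)+{\cal V}U=U'',\qquad
{\cal V}(t)=(\ddot\Delta\dot N_d-\dot\Delta\ddot N_d)/m^2,
\end{equation}
and the other components of $V$ follow by integration. Counting degrees shows that ${\cal V}$ is bounded. Take any finite sum
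\[
U=\sum_ja_jf_j(t)\sinh k_j(\sigma-\sigma_j),\qquad
a_j,k_j>0,\quad k_j^2\ge\sup{\cal V},
\]
where $\partial_t(\dot f_j/m)=(k_j^2-{\cal V})f_j$, $f_j(2)=1$ and $\dot f_j(2)=0$.

Then $f_j\ge1$ for all real $t$. Thus $U'>0$, $U(t,\cdot)$ is onto $\mathbb R$, and $(\sigma,\tau)\mapsto x$ is a diffeomorphism of $\mathbb R^d$ at every time. At $t=2$ we have $N_d=d$, and (\ref{K}) gives $|K|=d\,U''^2$. These are non-degenerate analytic flows on all of $\mathbb R\times\mathbb R^d$, with finite positive density and arbitrarily many parameters.

\section{A comment on the relation to ruled minimal submanifolds}
A non-linear equation for a cone, followed by a linear equation for its displacement, is a known pattern. It occurs in the Gauss parametrization \cite{DG}, in Bryant's twisted cones, and in Joyce's ruled special Lagrangian 3-folds \cite{ruled}. There the rulings are straight, and the hypersurfaces given by the Gauss parametrization have $K=0$.

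In our case the solution $X=0$ is invariant under $(t,x,\theta)\to(t,\lambda x,\lambda^2\theta)$, which is a dilatation combined with a boost. Its orbits are parabolas. The normal turns along them, and this is what allows $K\ne0$.

Hoppe \cite{H22} used the $d=2$, $P=0$ solution of section 4.1 as the starting point of an axially symmetric perturbation series. For the deformations (\ref{curve}), the series for $x$ stops at first order.

\section{Conclusion}
A Chaplygin gas layered by moving hyperplanes obeys an exact superposition principle. For every $d\ge2$ this gives infinite-dimensional families of non-degenerate branes without continuous symmetry. They cannot be reached from static or steady solutions by Galileo boosts or field dependent transformations. Since the statements concern the hypersurface itself, they also hold for the Born-Infeld model.

For $d=2$ some of these branes are elementary. For $d\ge3$ they require the ordinary differential equations (\ref{ode}), while the closed forms of section 4.1 keep the symmetries acting on $\eta$. The solutions of sections 3 and 4.1 have infinite density where $J=0$, so they describe the gas only away from that set. Whether the non-linear system (\ref{Y}) is integrable remains open.

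\section{Appendix}
We prove the absence of symmetry stated in section 3. A general generator of Poincar\'e transformations and dilatations is
\begin{align*}
\delta t&=\alpha+\beta t+l\cdot x,\\
\delta x&=b+tu+\theta l+\gamma x+Wx,\\
\delta\theta&=\epsilon+u\cdot x+(2\gamma-\beta)\theta,
\end{align*}
with $W$ antisymmetric. It is tangent to the brane when
\begin{equation}
\theta_t\,\delta t+\nabla\theta\cdot\delta x=\delta\theta. \label{tan}
\end{equation}
Both sides are analytic in $(t,\sigma,\tau)$. So if (\ref{tan}) holds on an open set, it holds everywhere. At $t=0$ it reads
\begin{equation}
(\alpha+l\cdot x)J^2=(\alpha\kappa^2-\beta\kappa)|x|^2+2(u-\kappa b)\cdot x+2\epsilon. \label{t0}
\end{equation}

On $\Pi_\sigma$, $J$ is a non-constant affine function and the right side has degree at most two. Hence $l\cdot x$ is constant on each $\Pi_\sigma$, so $l$ is parallel to every $n(\sigma)$ and $l=0$. Differentiating (\ref{t0}) along $n'$ at $x=hn$ gives
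\[
-\alpha\omega_0^2h'=(u-\kappa b)\cdot n'.
\]
The right side does not contain the frequency $k_0$, so $\alpha=0$. Then (\ref{t0}) gives $\beta=\epsilon=0$ and $u=\kappa b$.

Now (\ref{tan}) is $\delta x\cdot\nabla\theta=u\cdot x+2\gamma\theta$. Applying $\partial_t+\nabla\theta\cdot\nabla$ and using $J^2=2\theta_t+|\nabla\theta|^2$, we get $\delta x\cdot\nabla J=\gamma J$. By (\ref{J0}), at $t=0$ this is the polynomial identity on $\Pi_\sigma$
\[
(n\cdot\delta x)(h''-n''\cdot x)=J\,(\gamma J+n'\cdot\delta x).
\]
By (\ref{star}), $J$ does not divide $h''-n''\cdot x$ except at isolated $\sigma$. So $n\cdot\delta x=\lambda(\sigma)J$ on $\Pi_\sigma$ for some function $\lambda$. The linear and constant parts of this relation are
\begin{equation}
Wn=\lambda n',\qquad \lambda h'-\gamma h=n\cdot b. \label{last}
\end{equation}

The function $\lambda=n'\cdot Wn/\omega_0^2$ is a finite trigonometric sum. If its highest frequency were $\omega>0$, then $\lambda n'$ would contain the frequency $\omega+\omega_*$, which $Wn$ does not. Thus $\lambda$ is a real constant. The coefficient of $e^{ik_0\sigma}$ in the second equation gives $ik_0\lambda=\gamma$, so $\lambda=\gamma=0$. Since the $n(\sigma)$ span $\mathbb R^d$, (\ref{last}) gives $W=0$ and $b=0$. Then $u=0$, and the generator vanishes.

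\end{document}
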